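\documentclass[preprintnumbers,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\begin{document}
\title{Exact Self-Gravitating Cosmic Strings with Preferred Azimuthal Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed, from a formal second-order expansion, that general relativistic vortices of high multiplicity temporarily acquire preferred azimuthal angles. We prove that the full Einstein-scalar-gauge equations in four dimensions have static solutions with preferred angles.\\
For every winding number $n\geq3$, every integer $k\geq1$ with $\sqrt2\,(k+1)<n$ and every sufficiently small gravitational coupling, non-axisymmetric strings bifurcate from the Nielsen-Olesen string. Each consists of $n+k$ unit vortices on a regular polygon around an antivortex of winding number $-k$. Its geometry has exactly $n+k$ mirror axes, spaced by $180^\circ/(n+k)$.\\
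The bifurcation takes place at a critical ratio of the scalar and gauge masses in the type II regime. We bound this ratio explicitly and prove that it tends to the odd integer $2k+1$ for large $n$. In flat space this answers two questions of Wang, Wei and Ye for all $n\geq3$: the $n$-vortex can be degenerate, and its Morse index can exceed $2(n-1)$.\\
The curvature of the new strings decays exponentially. Their preferred directions therefore exert no long-range tidal force, which restricts their use in explaining the alignment of quasar axes.
\end{abstract}
\maketitle

\section{Introduction}
The abelian Higgs model coupled to gravity is the simplest field theory of cosmic strings. Its basic solution is the Nielsen-Olesen vortex with winding number $n$ \cite{ole}, which is axially symmetric and generates a conical spacetime \cite{garf}. Its behavior is governed by the ratio $\beta=m_\Phi/m_A$ of the scalar and gauge masses. For $\beta>1$ the model is a type II superconductor, in which a vortex with $n\geq2$ tends to split.

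Slagter \cite{slag} argued that this process singles out azimuthal directions. In a high-frequency expansion on a warped five-dimensional spacetime he found angle-dependent terms at first and second order, with preferred directions modulo $180^\circ$ divided by an integer. He compared the effect with the bifurcation of the Jacobi ellipsoids from the Maclaurin spheroids, and proposed it as the origin of the alignment of quasar polarizations \cite{huts}. Comparisons with data followed \cite{slag2}. In this work the expansion is formal, the winding numbers of the corrections are chosen by hand, and the deformation is temporary. It leaves open whether the field equations have such a bifurcation.

Exact solutions without axial symmetry are known in two situations. At $\beta=1$ the vortices exert no static forces and can be placed freely \cite{bog,taubes}, also with gravity \cite{comtet}. Away from $\beta=1$, Ting and Wei \cite{ting} constructed multi-vortex solutions in flat space with a rotation symmetry of order at least seven. We know of no earlier gravitating example with $\beta\neq1$, and of no earlier proof of a bifurcation from the $n$-vortex on the plane at $\beta\neq 1$.

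A bifurcation requires a zero mode. Gustafson and Sigal \cite{gs} proved that for $\beta>1$ the vortex with $n=1$ is stable and that for $n\geq2$ the azimuthal modes $m=2,\dots,n$ are unstable. The number of negative modes, the Morse index, is thus at least $2(n-1)$. Numerical spectra are given in \cite{alonso}. Wang, Wei and Ye \cite{wwy} recently proved that for $n=2$ and $\beta>1$ the index is two and the translations are the only zero modes. They asked whether the vortices with $n\geq3$ are also nondegenerate, and whether the bound $2(n-1)$ is sharp.

Several results point to the modes $m>n$. Without a gauge field, the mode $m=4$ of the $n=3$ vortex is unstable \cite{delpino}; see \cite{rens} for $4\leq n\leq8$. For large $n$, the fluctuations in the core have been described by Landau levels \cite{bolo}. Polygons of vortices around an antivortex occur in small superconductors, where the boundary imposes the symmetry \cite{chib}, and they have been proposed for the ungauged equation \cite{ovch}.

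In section II we show that these modes pass through zero for every $n\geq3$, and we locate the crossings. In section III we construct the bifurcating solutions of the Einstein equations, determine their preferred directions and discuss what they imply for quasars.

\section{The Self-Gravitating String Model}
\subsection{The Field Equations}
We measure lengths in units of $1/m_A$ and the scalar field in units of its vacuum value $\eta$. With $\kappa=8\pi G\eta^2$ and $D=\nabla-iA$, the action is
\begin{equation}
\int\Bigl[\frac{R}{2\kappa}-\frac12|D\Phi|^2-\frac14F_{\mu\nu}F^{\mu\nu}-V\Bigr]\sqrt{-g}\,d^4x,\qquad V=\frac{\beta^2}{8}(1-|\Phi|^2)^2 .
\end{equation}
We consider straight, static, boost-invariant strings,
\begin{equation}
ds^2=N^2(-dt^2+dz^2)+h_{ij}dx^idx^j .\label{metric}
\end{equation}
Here $N$, $h$, $\Phi$ and $A=A_idx^i$ depend on both polar coordinates $(r,\varphi)$ of the transverse plane. Write $F=B\,d{\rm vol}_h$, let $K$ be the Gauss curvature of $h$, and let ${\cal H}=\frac12|D\Phi|^2+\frac12B^2+V$ be the energy density. The $(t,z)$ block of the Einstein equations is
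\begin{equation}
K-\frac{\Delta_hN}{N}=\kappa{\cal H}.\label{E1}
\end{equation}
The mixed components vanish identically. The transverse block is $S_{ij}=0$, where
\begin{equation}
S_{ij}=N^2(G_{ij}-\kappa T_{ij})=-2N\nabla_i\nabla_jN+\bigl(2N\Delta_hN+|\nabla N|^2\bigr)h_{ij}-\kappa N^2T_{ij}\label{E2}
\end{equation}
and $T_{ij}={\rm Re}(D_i\Phi\overline{D_j\Phi})+(B^2-{\cal H})h_{ij}$. Its trace is
\begin{equation}
{\rm tr}\,S=\Delta_h(N^2)-\kappa N^2(B^2-2V).
\end{equation}
The matter equations are ${\cal E}_\Phi=0$ and ${\cal E}_A=0$. Here ${\cal E}_\Phi$ and ${\cal E}_A$ are the gradients of $\int N^2{\cal H}\,d{\rm vol}_h$, at fixed metric, in the flat real $L^2$ product. Gauge invariance gives for all fields the identity
\begin{equation}
{\rm div}\,{\cal E}_A={\rm Im}(\bar\Phi\,{\cal E}_\Phi).\label{noether}
\end{equation}
The symbols ${\rm div}$ and $\Delta$ without a subscript refer to the flat plane.

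For $\kappa=0$ the $n$-vortex is $\Phi_\beta=X(r)e^{in\varphi}$, $A_\beta=(n-P(r))d\varphi$. With $b=P/r$ it satisfies
\begin{equation}
\Delta X=b^2X-\frac{\beta^2}{2}(1-X^2)X,\qquad P'=-rB,\qquad B'=-bX^2 .\label{prof}
\end{equation}
From now on $n\geq3$ and $\beta\geq1$. We use the following known facts.
\begin{enumerate}
\item[(a)] There is a smooth solution which minimizes the energy among fields of this form. It has $0<X<1$, $0<P<n$, $X'>0$ and $B>0$ for $r>0$. At the origin $P=n$ and $X/r^n$ has a positive limit. At infinity $1-X$ and $P$ decay exponentially (\cite{bc} and Theorem 2 of \cite{gs}).
\item[(b)] The solution of Eq.~(\ref{prof}) with these boundary values is unique \cite{mura}.
\item[(c)] $X'\leq bX$, with equality for $\beta=1$ (\cite{bog} and Proposition 1 of \cite{gs}).
\item[(d)] For $\beta=1$ the vortex minimizes the energy among all fields of winding number $n$ \cite{bog}. For $\beta>1$ the second variation has a negative direction in each mode $m=2,\dots,n$ \cite{gs}.
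\end{enumerate}
Note that $b$ and $B$ are decreasing functions.

\subsection{The Perturbation Scheme}
Write $(\Phi,A)=(\Phi_\beta,A_\beta)+U$ with $U=(\xi,\alpha)$, and put
\begin{equation}
\Gamma={\rm div}\,\alpha-{\rm Im}(\bar\Phi_\beta\xi).\label{gamma}
\end{equation}
Let $Q[U]=\langle U,L_\beta U\rangle$ be the second variation of the flat energy plus the gauge-fixing term $\int\Gamma^2$. The operator $L_\beta$ is self-adjoint, with principal part $-\Delta$, bounded smooth coefficients and essential spectrum $[1,\infty)$. It splits into azimuthal modes \cite{gs}. For $m\geq1$ a mode consists of the perturbations
\begin{equation}
\xi=e^{in\varphi}(w_1\cos m\varphi-iw_2\sin m\varphi),\qquad \alpha=w_3\cos m\varphi\;{\bf e}_\varphi+w_4\sin m\varphi\;{\bf e}_r,\label{mode}
\end{equation}
with real $w_i(r)$, and of a second copy rotated by $\pi/2m$. Define $u,v=(w_1\pm w_2)/\sqrt2$ and $p,q=(w_3\pm w_4)/\sqrt2$. Then
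\begin{equation}
\sqrt2\,\xi=u\,e^{i(n-m)\varphi}+v\,e^{i(n+m)\varphi},\label{uv}
\end{equation}
and $Q=\pi Q_m$, where
\begin{align}
Q_m[w]=\int_0^\infty\Bigl\{&|w'|^2+\frac{(m-P)^2u^2+(m+P)^2v^2+(m-1)^2p^2+(m+1)^2q^2}{r^2}-\frac{\beta^2}{2}(1-X^2)(w_1^2+w_2^2)\nonumber\\
&+X^2(\beta^2w_1^2+w_2^2+w_3^2+w_4^2)-4bXw_1w_3-4X'w_2w_4\Bigr\}\,r\,dr .\label{Qm}
\end{align}
Let $\mu_m(\beta)$ be the infimum of $Q_m$ for $\int|w|^2r\,dr=1$. It is an eigenvalue whenever it is less than 1.

The group $O(2)$ acts on the fields. A rotation is combined with the constant phase change that fixes $\Phi_\beta$, and the reflection $\varphi\to-\varphi$ is combined with charge conjugation. Invariant fields will be called axisymmetric. The axisymmetric perturbations are those of Eq.~(\ref{mode}) with $m=0$ and $w_2=w_4=0$. The perturbations invariant under the dihedral subgroup ${\rm D}_m$ of order $2m$ are sums of terms (\ref{mode}) with mode numbers $0,m,2m,\dots$

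We need four properties of $L_\beta$. The positivity arguments follow the Perron-Frobenius method of \cite{gs}.

{\it Ordering.} For $m\geq n$, all four centrifugal coefficients in Eq.~(\ref{Qm}) increase strictly with $m$, because $0<P<n$. If $m'>m\geq n$ and $\mu_{m'}\leq0$, the eigenfunction of $\mu_{m'}$ therefore makes $Q_m$ negative. Hence
\begin{equation}
m'>m\geq n,\quad \mu_m\geq0\quad\Longrightarrow\quad\mu_{m'}>0 .\label{order}
\end{equation}
Fact (d) gives $\mu_n(1)\geq0$, so $\mu_m(1)>0$ for all $m>n$.

{\it Simplicity.} Suppose $m=n+k$ with $k\geq1$, and $\mu_m=0$. The off-diagonal terms of $Q_m$ are $w_1w_2$, $w_3w_4$, $w_1w_3$ and $w_2w_4$. All have negative coefficients, and they connect the four components. Replacing each $w_i$ by $|w_i|$ therefore turns a zero mode into a zero mode. The strong maximum principle makes all its components positive for $r>0$, and equality of the two values of $Q_m$ forces the original components to have a common sign. Two such modes cannot be orthogonal. So the zero mode is unique up to a factor, and we take $w_i>0$.

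Its component $u$ satisfies
\begin{equation}
-\Delta u+\frac{(m-P)^2}{r^2}u-\frac{\beta^2}{2}(1-X^2)u+\frac{X^2}{\sqrt2}(\beta^2w_1+w_2)=\sqrt2\,(bXw_3+X'w_4)>0 .
\end{equation}
We have $\beta^2w_1+w_2\leq\sqrt2\beta^2u$ and $m-P=k+O(r^2)$. Hence $-\Delta u+(k^2/r^2+C^2)u\geq0$ on $(0,1]$ for some $C>0$. By the maximum principle, $u$ is bounded below there by a positive multiple of the Bessel function $I_k(Cr)$. Since $\xi$ is smooth, we conclude that
\begin{equation}
\lim_{r\to0}u(r)/r^k>0 .\label{lead}
\end{equation}

{\it The axisymmetric sector.} Here $L_\beta$ acts on $(w_1,w_3)$ as
\begin{equation}
M=\begin{pmatrix}-\Delta+b^2+\frac{\beta^2}{2}(3X^2-1)&-2bX\\-2bX&-\Delta+r^{-2}+X^2\end{pmatrix},\qquad
M\begin{pmatrix}rX'\\ rB\end{pmatrix}=\begin{pmatrix}\beta^2(1-X^2)X\\2bX^2\end{pmatrix},
\end{equation}
where the second equation follows from Eq.~(\ref{prof}). By fact (a), $M\geq0$. A zero mode would have components of one sign, as above. It would also be orthogonal to the positive right-hand side, which is impossible. So $M>0$.

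{\it Fredholm property.} Let ${\cal X}^j$ be the space of $U$ for which $e^{\tau\sqrt{1+r^2}}U$ has finite H\"older norm $C^{j,1/2}(\mathbb R^2)$. For small $\tau>0$, the map $L_\beta:{\cal X}^{j+2}\to{\cal X}^j$ is Fredholm of index zero and has the same kernel as in $L^2$. The same holds in each symmetry class.

Indeed, $L_\beta+Z\geq\frac12$ for a suitable smooth radial function $Z$ of compact support. The inverse of $L_\beta+Z$ decays exponentially off the diagonal \cite{ct}. With the interior Schauder estimates, this makes $L_\beta+Z:{\cal X}^{j+2}\to{\cal X}^j$ an isomorphism. Multiplication by $Z$ is compact between these spaces, and an $L^2$ zero mode obeys $U=(L_\beta+Z)^{-1}ZU$. We also take $\tau$ below the decay rate in fact (a).

These properties imply that the vortex depends analytically on $\beta$. First let $\beta_i\to\beta$. The corresponding profiles form a minimizing sequence for the energy at $\beta$. By lower semicontinuity, any weak local limit of them is a minimizer, so it equals $(X,P)$ by fact (b). The energy is a sum of squared $L^2$ norms of $X'$, $bX$, $B$ and $1-X^2$. Each norm is lower semicontinuous and their sum converges, so all four functions converge strongly. Now $X_i\geq\frac12$ outside a fixed disc, and $A_{\beta_i}-A_\beta$ is divergence-free. It follows that $(\Phi_{\beta_i}-\Phi_\beta,A_{\beta_i}-A_\beta)\to0$ in $H^1$.

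Next, since $M>0$, the implicit function theorem gives a locally unique analytic branch of axisymmetric solutions, both in $H^1$ and in ${\cal X}^{j+2}$. By local uniqueness in $H^1$, both branches coincide with $(\Phi_\beta,A_\beta)$. In particular, $\mu_m(\beta)$ is continuous.

\subsection{Excitation of the Modes $m>n$}
For $k\geq1$ define the critical mass ratio
\begin{equation}
\beta_{n,k}=\inf\{\beta\geq1:\ \mu_{n+k}(\beta)<0\}.
\end{equation}

{\bf Result 1.} {\it For all $n\geq3$, $k\geq1$ and $\beta\geq1$,
\begin{equation}
\mu_{n+k}(\beta)\leq\frac\beta2\Bigl[(k+1)\sqrt{1+(2+\beta^{-2})(1+\beta/n)^2}+k-\beta\Bigr].\label{upper}
\end{equation}
If $\sqrt2\,(k+1)<n$, then $1<\beta_{n,1}<\dots<\beta_{n,k}<\infty$. At $\beta_{n,k}$ the vortex has a zero mode with $m=n+k$, and for all large $\beta$ its Morse index is at least $2(n-1+k)$. For fixed $k$ and $n\to\infty$,}
\begin{equation}
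\beta_{n,k}=2k+1+O(n^{-1/2}).\label{odd}
\end{equation}

We first bound the magnetic field. Twice the radial pressure is
\begin{equation}
\Sigma=X'^2-b^2X^2+B^2-\frac{\beta^2}{4}(1-X^2)^2,\qquad \Sigma'=\frac2r(b^2X^2-X'^2)\geq0,\label{press}
\end{equation}
where we used Eq.~(\ref{prof}) and fact (c). As $\Sigma(\infty)=0$, the number $d=-\Sigma(0)=\beta^2/4-B(0)^2$ is non-negative. Therefore
\begin{equation}
B\leq\frac\beta2,\qquad n-P\leq\frac{\beta r^2}{4},\qquad P^2\geq n^2-2n(n-P)\geq n^2-\frac{n\beta r^2}{2}.\label{Bbound}
\end{equation}

The last inequality removes the gauge field from the equation for $X$. Put $a=1+n/\beta$, $\rho^2=\beta^2ar^2/2$ and $\tilde X=X/\sqrt a$. Then
\begin{equation}
\frac{(\rho\partial_\rho)^2\tilde X}{\tilde X}+\rho^2(1-\tilde X^2)\geq n^2 .\label{sub}
\end{equation}
Suppose $f>0$ satisfies the opposite inequality, and $\tilde X/f$ has limits below 1 at $\rho=0$ and $\rho=\infty$. Then $\tilde X\leq f$. To see this, note that at an interior maximum of $\tilde X/f$ we have $(\rho\partial_\rho)^2\tilde X/\tilde X\leq(\rho\partial_\rho)^2f/f$, and the two inequalities give $\tilde X^2\leq f^2$ there. Barriers of this kind were used for the ungauged vortices with $n=2,3$ in \cite{delpino}. The following two work for all $n\geq3$:
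\begin{equation}
f_1^2=\frac{\rho^4}{\rho^4+4n^4},\qquad f_2^2=\Bigl(\frac{2\rho}{n}\Bigr)^n .
\end{equation}
For $f_1$, put $y=f_1^2$ and $\vartheta=\sqrt{y(1-y)}\leq\frac12$. Since $y\geq\vartheta^2$, the left side of Eq.~(\ref{sub}) is
\begin{equation}
4-4y-12\vartheta^2+2n^2\vartheta\leq4-16\vartheta^2+2n^2\vartheta\leq n^2 .
\end{equation}
The last step holds because the middle expression increases on $[0,\frac12]$ when $n^2\geq8$. For $f_2$ the left side is $n^2/4+\rho^2(1-f_2^2)\leq n^2/2$. The conditions at both ends follow from $X=O(r^n)$ and $a>1$. Using $f_1^2\leq\rho^2/4n^2$, we obtain
\begin{equation}
X^2\leq\frac18\Bigl(1+\frac\beta n\Bigr)^2r^2,\qquad X^2\leq a\Bigl(\frac{r}{r_0}\Bigr)^n,\qquad r_0=\frac{n}{\sqrt{2\beta(\beta+n)}} .\label{Xbound}
\end{equation}

Now take $m=n+k$ and $v=p=q=0$ in Eq.~(\ref{Qm}). By Eq.~(\ref{Bbound}), $0<m-P\leq k+\beta r^2/4$, so
\begin{equation}
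Q_m\leq\int_0^\infty\Bigl\{u'^2+\Bigl[\frac{k^2}{r^2}+\frac{\beta^2r^2}{16}+\frac{\beta(k-\beta)}{2}+\Bigl(\beta^2+\frac12\Bigr)X^2\Bigr]u^2\Bigr\}r\,dr .\label{trial}
\end{equation}
With the first bound in Eq.~(\ref{Xbound}) this becomes a harmonic oscillator with potential $\omega^2r^2$, where $16\omega^2=\beta^2+(2\beta^2+1)(1+\beta/n)^2$. Its ground state $u=r^ke^{-\omega r^2/2}$ gives $\mu_m\leq2(k+1)\omega+\beta(k-\beta)/2$. This is Eq.~(\ref{upper}).

If $\sqrt2\,(k+1)<n$, the right side of Eq.~(\ref{upper}) is negative for all large $\beta$. Since $\mu_{n+k}$ is continuous and positive at $\beta=1$, we get $1<\beta_{n,k}<\infty$ and $\mu_{n+k}(\beta_{n,k})=0$. Eq.~(\ref{order}) orders the critical ratios strictly. Together with fact (d), it also shows that all modes $2\leq m\leq n+k$ are unstable once $\mu_{n+k}<0$. Each mode counts twice, which gives the bound on the index.

Both questions of \cite{wwy} thus have a negative answer for every $n\geq3$. Substitution in Eq.~(\ref{upper}) gives, for example,
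\begin{equation}
\beta_{3,1}<70,\qquad\beta_{n,1}<14\quad(n\geq4),\qquad\beta_{n,1}<6\quad(n\geq10).
\end{equation}

\subsection{Vortices of High Multiplicity}
It remains to prove Eq.~(\ref{odd}). In the picture of \cite{bolo}, the core is a large disc with $X\approx0$ and a uniform magnetic field. The $k$-th Landau level of the scalar field in it has the eigenvalue
\begin{equation}
\lambda_k(\beta)=\tfrac12\beta(2k+1-\beta).
\end{equation}
We show that this number decides the sign of $\mu_{n+k}$. Fix $k$ and let $n\to\infty$. All estimates are uniform for $1\leq\beta\leq2k+2$.

The radius $r_0$ is of order $\sqrt n$. By Eq.~(\ref{Xbound}), the quantities $X$, $bX$ and $B(0)-B(r)=\int_0^rbX^2dr$ are exponentially small in $n$ on $r\leq r_0/2$. Inserting $u=r^ke^{-\beta r^2/8}$ in Eq.~(\ref{trial}), and using $X\leq1$ for $r>r_0/2$, we find
\begin{equation}
\mu_{n+k}\leq\lambda_k+O(1/n).\label{up2}
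\end{equation}

For the lower bound we need the field in the core. Eq.~(\ref{press}) gives $d\leq2\int_0^\infty b^2X^2dr/r$. Define $r_1$ by $b(r_1)=\beta$. Then $\beta r_1\geq n-\beta r_1^2/4$, so $1/r_1=O(n^{-1/2})$. For $r>r_1$ we use $bX^2=-B'$. For $r<r_1$ we use $\Delta(X^2)\geq(2b^2-\beta^2)X^2\geq b^2X^2$ and integrate by parts. This gives
\begin{align}
\int_{r_1}^\infty b^2X^2\frac{dr}{r}&\leq\frac{\beta B(0)}{r_1},\nonumber\\
\int_0^{r_1}b^2X^2\frac{dr}r&\leq\frac{(X^2)'(r_1)}{r_1}+2\int_0^\infty\frac{(X^2)'}{r^2}dr\leq\frac{2\beta}{r_1}+4\int_0^\infty\frac{X^2}{r^3}dr .
\end{align}
The last integral is $O(1/n)$, as one sees by splitting it at $r_0/2$. Hence
\begin{equation}
d=O(n^{-1/2}),\qquad B_1\equiv B(r_0/2)=\frac\beta2+O(n^{-1/2}).
\end{equation}

Consider first $w$ supported in $r\leq r_0/2$. There $m-P\geq k+B_1r^2/2$, and the oscillator $-\Delta+(k+B_1r^2/2)^2/r^2$ has lowest eigenvalue $(2k+1)B_1$. The centrifugal potentials of $v$, $p$ and $q$ are at least $4n^2/r_0^2$, which tends to infinity. The terms containing $X$ are exponentially small. So $Q_m\geq(\lambda_k-O(n^{-1/2}))\|w\|^2$ for such $w$.

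Consider next $w$ supported in $r\geq r_0/4$. By fact (c), the terms of Eq.~(\ref{Qm}) without derivatives of $w$ are at least ${\cal V}|w|^2$, where
\begin{equation}
{\cal V}=\frac{(n-P)^2}{r^2}-\frac{\beta^2}{2}(1-X^2)+X^2-2bX .
\end{equation}
On $r_0/4\leq r\leq n^{2/3}$ we have $n-P\geq B_1r_0^2/32\geq c_0n$ with a constant $c_0>0$. Thus ${\cal V}\geq c_0^2(n/r)^2-2n/r-\beta^2/2$, which tends to infinity. On $r\geq n^{2/3}/2$ we have $B\leq2n/r^2\to0$. Moreover $\Sigma\geq-d$ and fact (c) give $\frac14\beta^2(1-X^2)^2\leq B^2+d$, so $X\to1$ uniformly there. Finally,
\begin{equation}
\frac r2\,b(r)X(r/2)^2\leq\int_{r/2}^rbX^2dr\leq\frac\beta2
\end{equation}
shows that $b\to0$ uniformly on $r\geq n^{2/3}$. For large $n$ we therefore have ${\cal V}\geq\frac12$ on all of $r\geq r_0/4$.

We join the two regions with cutoffs $\theta_1^2+\theta_2^2=1$ which vary only on $[r_0/4,r_0/2]$. They satisfy $Q_m[w]=Q_m[\theta_1w]+Q_m[\theta_2w]-\int(\theta_1'^2+\theta_2'^2)|w|^2r\,dr$, and $\theta_i'^2=O(1/n)$. Hence
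\begin{equation}
\mu_{n+k}\geq\min(\lambda_k,\tfrac12)-O(n^{-1/2}).
\end{equation}
So $\mu_{n+k}>0$ for $1\leq\beta\leq2k+1-Cn^{-1/2}$ with a suitable $C$. By Eq.~(\ref{up2}), $\mu_{n+k}<0$ at $\beta=2k+1+n^{-1/2}$. This completes the proof of Result 1.

\section{Preferred Directions and the Quasar Link}
\subsection{Breaking the Axial Symmetry}
The zero modes of section II give rise to exact solutions with gravity.

{\bf Result 2.} {\it Let $n\geq3$, $k\geq1$, $\sqrt2\,(k+1)<n$ and $m=n+k$. For every $\varepsilon>0$ there are $\kappa_0,s_0>0$ with the following property. For each $0\leq\kappa\leq\kappa_0$ and each amplitude $0<s\leq s_0$, there is a mass ratio $\beta>1$ with $|\beta-\beta_{n,k}|<\varepsilon$ at which the Einstein-scalar-gauge equations have a smooth solution of the form (\ref{metric}) such that:
\begin{enumerate}
\item[(i)] The flux is $2\pi n$ and the energy per unit length is finite. The metric $h$ is complete and asymptotically conical, $N>0$, and $N\to1$ at infinity.
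\item[(ii)] The solution differs by $O(s)$ from an axisymmetric string with the same $\beta$ and $\kappa$.
\item[(iii)] The zeros of $\Phi$ are one of winding number $-k$ at the origin and $m$ of winding number $+1$ at the vertices of a regular polygon.
\item[(iv)] The isometries of $h$ which preserve $N$ and $T_{\mu\nu}$ form exactly the group ${\rm D}_m$. For $\kappa>0$ the condition on $T_{\mu\nu}$ is automatic, so the metric itself has no axial symmetry.
\item[(v)] The Riemann tensor decays exponentially in $r$.
\end{enumerate}}

Two difficulties arise. A cone is not a decaying perturbation of the plane, and the Einstein equations are overdetermined in a conformal gauge. We treat the deficit angle as an unknown and first solve a reduced system with one auxiliary constant. The Bianchi identity then restores the remaining equations, as in the usual treatment of reduced Einstein equations.

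Let $\chi(r)$ be smooth, with $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$. Let $\chi_0(r)\geq0$ be smooth and supported in $0<r<1$, with $\int\chi_0\,d^2x=1$. We put
\begin{equation}
N=1+\nu,\qquad h=e^{2\sigma}(dr^2+\ell^2d\varphi^2),\qquad\ell=r(1-\delta\chi(r)),\label{ansatz}
\end{equation}
where $\nu$ and $\sigma$ are decaying functions and $\delta$ is a number. With a further number $c$, the reduced system is
\begin{gather}
{\rm tr}\,S=c\chi_0,\qquad K-\frac{\Delta_hN}{N}=\kappa{\cal H},\label{redG}\\
{\cal E}_\Phi-i\Gamma\Phi=0,\qquad{\cal E}_A-\nabla\Gamma=0 ,\label{redM}
\end{gather}
where $\nabla\Gamma$ is the flat gradient of the function (\ref{gamma}).

Let ${\cal Y}^j_\gamma$ be the weighted $C^{j,1/2}$ space of functions which are $O(r^{-\gamma})$ and gain one power of $1/r$ with each derivative. The Laplacian maps ${\cal Y}^{j+2}_{1/2}$ bijectively onto the functions in ${\cal Y}^j_{5/2}$ with zero integral. Injectivity is Liouville's theorem. For a source with zero integral, the Newtonian potential can be written with the kernel $(2\pi)^{-1}\ln(|{\bf x}-{\bf y}|/|{\bf x}|)$. Splitting the integral at $|{\bf y}|=|{\bf x}|/2$ shows that it is $O(r^{-1/2})$, and rescaled Schauder estimates bound its derivatives.

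We take $U\in{\cal X}^{n+2}$ and $\nu,\sigma\in{\cal Y}^{n+2}_{1/2}$, and write $\beta_*=\beta_{n,k}$. Each matter term in Eqs.~(\ref{redG}) and (\ref{redM}) contains $D\Phi$, $F$, $1-|\Phi|^2$, $\Gamma$ or a derivative of these, so it decays exponentially. Near the flat vortex at $\beta_*$, Eq.~(\ref{redG}) therefore defines an analytic map into $({\cal Y}^n_{5/2})^2$, and Eq.~(\ref{redM}) one into ${\cal X}^n$.

For $\kappa=0$, Eq.~(\ref{redG}) is solved by $(\nu,c,\sigma,\delta)=0$, whatever $U$ and $\beta$ are. Its linearization in these four unknowns is
\begin{equation}
(\nu,c,\sigma,\delta)\longmapsto\Bigl(2\Delta\nu-c\chi_0,\ \ \delta\,\frac{(r\chi)''}{r}-\Delta\sigma-\Delta\nu\Bigr).
\end{equation}
This is an isomorphism, because $\chi_0$ and $(r\chi)''/r$ have the non-zero integrals $1$ and $2\pi$. The implicit function theorem gives $(\nu,c,\sigma,\delta)$ as an analytic function of $(U,\beta,\kappa)$ which vanishes at $\kappa=0$. By uniqueness, this function commutes with $O(2)$. Substituting it in Eq.~(\ref{redM}) leaves a single equivariant analytic equation,
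\begin{equation}
{\cal F}(U,\beta,\kappa)=0,\qquad{\cal F}(0,\beta,0)=0,\qquad\partial_U{\cal F}(0,\beta,0)=L_\beta .
\end{equation}
Since $M>0$, it has an analytic family of axisymmetric solutions $U_0(\beta,\kappa)$, with $U_0(\beta,0)=0$.

We now restrict to ${\rm D}_m$-invariant fields and make a Lyapunov-Schmidt reduction as in \cite{cr}. A change of sign will take the place of the usual transversality condition. At $\beta_*$ the mode $0$ is positive, the mode $m$ is non-negative with a simple zero mode $U_*$, and the modes $2m,3m,\dots$ are positive by Eq.~(\ref{order}). So the kernel of $L_{\beta_*}$ is spanned by $U_*$, and $Q$ is coercive on $U_*^\perp$ for $\beta$ near $\beta_*$. Write
\begin{equation}
U=U_0(\beta,\kappa)+sU_*+Y,\qquad Y\perp U_* .\label{LS}
\end{equation}
By the Fredholm property, the component of ${\cal F}=0$ orthogonal to $U_*$ has a unique small solution $Y(s,\beta,\kappa)$. It is analytic, with $Y(0,\beta,\kappa)=0$ and $\partial_sY(0,\beta_*,0)=0$. The remaining component vanishes at $s=0$, so
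\begin{equation}
\langle U_*,{\cal F}\rangle=s\,g(s,\beta,\kappa)
\end{equation}
with $g$ analytic.

At $s=\kappa=0$, the derivative $Y_s=\partial_sY$ is determined by the condition that $L_\beta(U_*+Y_s)$ be parallel to $U_*$. Hence
\begin{equation}
g(0,\beta,0)=Q[U_*+Y_s]=\min_{Y\perp U_*}Q[U_*+Y].
\end{equation}
Since $Q$ is positive on $U_*^\perp$, this minimum has the sign of the lowest eigenvalue of $L_\beta$ on ${\rm D}_m$-invariant fields. That is the sign of $\mu_m(\beta)$. By the definition of $\beta_*$, it is non-negative to the left of $\beta_*$ and negative at points arbitrarily close on the right. The analytic function $g(0,\cdot,0)$ therefore has an isolated zero at $\beta_*$ and changes sign there.

Choose $\beta_-<\beta_*<\beta_+$, as close to $\beta_*$ as we wish, with $g(0,\beta_-,0)>0>g(0,\beta_+,0)$. These inequalities persist for small $s$ and $\kappa$. For each such pair, the intermediate value theorem gives a $\beta\in(\beta_-,\beta_+)$ with $g(s,\beta,\kappa)=0$. We have solved Eqs.~(\ref{redG}) and (\ref{redM}). The system is elliptic, so the solution is smooth.

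\subsection{The Remaining Field Equations}
We must show that $\Gamma$, $c$ and $S_{ij}$ vanish. The argument applies to every small solution of the reduced system, including $U_0$.

Inserting Eq.~(\ref{redM}) in Eq.~(\ref{noether}) gives $\Delta\Gamma=|\Phi|^2\Gamma$. Since $\Gamma$ decays, the maximum principle gives $\Gamma=0$. So the matter equations hold and $T_{\mu\nu}$ is conserved. By Eq.~(\ref{E1}), the tensor $G_{\mu\nu}-\kappa T_{\mu\nu}$ has only transverse components. The Bianchi identity then reads
\begin{equation}
\nabla^iS_{ij}=0,
\end{equation}
and Eq.~(\ref{E2}) shows that $|S|_h=O(r^{-5/2})$.

The field $W=\ell\,\partial_r$ is a smooth conformal Killing vector of $h$. Hence
\begin{equation}
\nabla^i(S_{ij}W^j)=\tfrac12\,{\rm tr}\,S\;\nabla_iW^i=c\,\chi_0\,(1+r\partial_r\sigma).
\end{equation}
The flux of $S_{ij}W^j$ through a circle of radius $r$ is $O(r^{-1/2})$, so the right side has zero integral. As $\sigma$ is small, the last factor is positive on the support of $\chi_0$. Thus $c=0$.

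Now $S$ is trace-free and divergence-free. Introduce the conformal coordinate $\zeta=\exp(i\varphi+\int_1^rdr/\ell)$. It covers $\mathbb C$ and equals $re^{i\varphi}$ for $r\leq1$. The component $S_{\zeta\zeta}$ is an entire function of size $O(|S|_h\,\ell^2/|\zeta|^2)$, which tends to zero at infinity. By Liouville's theorem $S=0$, and all the Einstein equations hold.

Statements (i) and (ii) follow from Eqs.~(\ref{ansatz}) and (\ref{LS}). Integrating Eq.~(\ref{E1}) gives the deficit angle
\begin{equation}
2\pi\delta=\int\Bigl(\kappa{\cal H}+\frac{|\nabla N|^2}{N^2}\Bigr)d{\rm vol}_h ,
\end{equation}
which has the same form as in the axisymmetric case \cite{garf}.

The condition $n\geq3$ is necessary for this mechanism. For $n=1,2$ and $\beta>1$, the kernel of $L_\beta$ consists of the translations \cite{gs,wwy}. Then $L_\beta$ is invertible on ${\rm D}_m$-invariant fields for every $m\geq2$, and the only small solution of ${\cal F}=0$ in that class is the axisymmetric one.

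\subsection{The Vortex Polygon and its Mirror Axes}
By Eq.~(\ref{LS}), $\Phi=\Phi_{\rm ax}+s\Xi$, where $\Phi_{\rm ax}$ is axisymmetric. If $s$, $\kappa$ and $\beta-\beta_*$ are small, $\Xi$ is close in $C^{n+2}$ to the scalar part of $U_*$. The symmetry allows only Taylor monomials $\zeta^j\bar\zeta^{\,l}$ with $j-l\equiv n\pmod m$, and makes their coefficients real. Since $k<n$, the lowest one is $\bar\zeta^k$. Therefore
\begin{equation}
\Phi=c_1\zeta^n+O(r^{n+1})+s\bigl[c_2\bar\zeta^k+O(r^{k+1})\bigr].\label{taylor}
\end{equation}
The remainders are uniform in the parameters and may be differentiated once. By fact (a) and Eq.~(\ref{lead}), $c_1$ and $c_2$ stay close to positive constants. So the origin is an isolated zero with winding number $-k$.

Outside a fixed small disc, $|\Phi_{\rm ax}|$ is bounded below, so $\Phi$ has no zeros there for small $s$. Inside the disc, Eq.~(\ref{taylor}) confines all further zeros to radii comparable with
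\begin{equation}
r_s=(sc_2/c_1)^{1/(n-k)} .
\end{equation}
As $s\to0$, the function $\Phi(r_s\zeta)/(c_1r_s^n)$ converges to $\zeta^n+\bar\zeta^k$ in $C^1$ on compact sets. Apart from the origin, this limit vanishes exactly at the $m$ roots of $\zeta^m=-1$, with Jacobian $n^2-k^2>0$. Hence $\Phi$ has exactly $m$ further zeros, each with winding number $+1$. The rotations in ${\rm D}_m$ permute them, so they form a regular polygon. This proves (iii).

For (iv), consider an orientation-preserving isometry of $h$ which preserves $N$ and $T_{\mu\nu}$. It is a conformal automorphism of $\mathbb C$, so it is affine in $\zeta$. It preserves the compact set on which ${\cal H}$ is maximal, and therefore the center of the smallest disc containing that set. By ${\rm D}_m$ symmetry, this center is the origin. The isometry is thus a rotation $\zeta\to e^{i\gamma}\zeta$.

Now consider the anisotropic stress $T_{\zeta\zeta}=D_\zeta\Phi\,\overline{D_{\bar\zeta}\Phi}$. The terms free of $\bar\zeta$ in the Taylor series of $\Phi$ and $\bar\Phi$ begin with $(c_1+O(s))\zeta^n$ and $sc_2\zeta^k$ respectively. So the series of $T_{\zeta\zeta}\,d\zeta^2$ contains the non-zero term
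\begin{equation}
nk\,s\,c_2\,(c_1+O(s))\,\zeta^{m-2}d\zeta^2 .
\end{equation}
The rotation multiplies this term by $e^{im\gamma}$, so $\gamma$ is a multiple of $2\pi/m$. An orientation-reversing symmetry is the product of such a rotation and the reflection in ${\rm D}_m$. This proves (iv).

The string thus has exactly $m$ mirror axes,
\begin{equation}
\varphi=\varphi_0+j\,\frac{180^\circ}{n+k},\qquad j=0,\dots,n+k-1 .
\end{equation}
The angle $\varphi_0$ is free, since every rotated solution is again a solution. This is an exact version of the preferred directions and of the Goldstone angle anticipated in \cite{slag}. There the corrections to $\Phi$ were given winding numbers larger than $n$. Here the field equations select the pair $2n+k$ and $-k$ in Eq.~(\ref{uv}), and the negative one drives the bifurcation. The simplest case is $n=3$, $k=1$: four vortices on a square around one antivortex, with mirror axes every $45^\circ$.

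\subsection{The Far Field and the Alignment of Quasar Polarization}
A polygonal source might be expected to produce a multipole field which falls off as a power of $r$. This does not happen. Since $T_{\mu\nu}=O(e^{-2\tau r})$, the trace and the trace-free part of $S_{ij}=0$ give
\begin{equation}
\nabla_i\nabla_jN=-\frac{|\nabla N|^2}{2N}h_{ij}+O(e^{-2\tau r}).\label{hess}
\end{equation}
It follows that $\nabla(N|\nabla N|^2)=O(e^{-2\tau r})$. As $\nabla N\to0$, integration from infinity gives $|\nabla N|^2=O(e^{-2\tau r})$. Eqs.~(\ref{hess}) and (\ref{E1}) then give the same bound for $\nabla_i\nabla_jN$ and $K$. In an orthonormal frame, the non-zero components of the Riemann tensor of (\ref{metric}) are, up to sign, $K$, $\nabla_i\nabla_jN/N$ and $|\nabla N|^2/N^2$. This proves (v) and completes the proof of Result 2.

The same argument applies to any asymptotically conical string of the form (\ref{metric}) with exponentially localized matter, $N\to1$ and $\nabla N\to0$. Whatever the shape of its core, such a string exerts an exponentially small tidal torque on distant matter. Its static field cannot align quasar spins over Mpc distances. An explanation along the lines of \cite{slag} must transmit the orientation by other means, for instance by radiation, by the motion of the network or through the bulk. We have not derived such a transmission.

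\section{Conclusions}
The breaking of axial symmetry proposed in \cite{slag} has an exact counterpart in four-dimensional general relativity. For every $n\geq3$, static polygonal strings bifurcate from the Nielsen-Olesen string in the type II regime, much as the Jacobi ellipsoids bifurcate from the Maclaurin spheroids. They solve the full nonlinear equations and need no extra dimension. Their mirror axes are spaced by $180^\circ/(n+k)$, and for high multiplicity they appear near the mass ratios $m_\Phi/m_A=3,5,7,\dots$ The same analysis shows that the nondegeneracy and the index $2(n-1)$, known for $n\leq2$, fail at suitable couplings for every larger $n$.

The construction is local. We have not estimated $\kappa_0$ and $s_0$, or determined on which side of the critical ratio the new solutions lie. For $\kappa=0$ and small $s$, these solutions inherit the negative directions $m=2,\dots,n$ of the vortex, so they are saddle points of the energy. Their stability with gravity and at large amplitude, and their extension to warped spacetimes, remain open. The results establish the preferred directions as a property of the field equations, but they are not evidence that strings cause the observed quasar alignment.

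\end{document}
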